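\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Sstr}{\mathcal S}
\newcommand{\M}{\mathcal M}
\newcommand{\Pclass}{\mathsf P}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\NBP}{\mathsf{NBP}}
\newcommand{\EXP}{\mathsf{EXP}}
\newcommand{\adv}{/\mathrm{adv}}
\newcommand{\SAT}{\operatorname{SAT}}
\newcommand{\Ok}{\operatorname{Ok}}
\newcommand{\ad}{\operatorname{ad}}
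\newcommand{\sh}{\operatorname{sh}}
\newcommand{\Q}{\mathsf Q}
\newcommand{\ga}{\mathsf a}
\newcommand{\gb}{\mathsf b}
\newcommand{\bits}{\{0,1\}}

\title{An infinite polynomial hierarchy and optimal lower bounds\\ over every structure with pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study unit-cost computation over structures of finite signature. Prunescu recently showed that $\Pclass\ne\NP$ over every such structure with a definable pairing function. We prove that its polynomial hierarchy is infinite, even when advice may consist of arbitrary elements. In particular, $\NP\ne\coNP$. Moreover, for every $d$ there is an existential formula of size $O(d)$ all of whose universal equivalents, with any parameters, have size at least $2^d-O(1)$. Satisfiability therefore requires exponential time at all large formula sizes. These results need only a definable surjection from a subset of $S^r$ onto $S^{r+1}$, where $S$ is the universe. If the pairing has existentially definable total projections, the exponential gap occurs at every level, and each further quantifier block removed costs one further exponential. Malcev's algebra of binary trees attains these orders of growth. Finally, injectivity cannot be weakened to a bound of two on the fibres: a double cover of Malcev's algebra, with a two-to-one product, a left projection and a unary predicate, satisfies $\Pclass=\NP$.
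\end{abstract}

\section{Introduction}

The machines of Blum, Shub and Smale \cite{BSS} were adapted to arbitrary first-order structures by Goode \cite{Goode} and Poizat \cite{Poizat1995}. Each element occupies one cell, and each primitive operation or test takes one step. Every structure thus has its own classes $\Pclass$ and $\NP$ and its own polynomial hierarchy; see \cite{BCNM,KMMB} for characterizations of the latter.

Infinite structures of finite signature with $\Pclass=\NP$ were found by Hemmerling \cite{Hemmerling}, Ga\ss ner \cite{Gassner} and Prunescu \cite{PrunescuJSL}. Poizat had proposed obtaining one by adding a truth predicate to Malcev's algebra of binary trees. Prunescu has now shown that this is impossible \cite{Prunescu2026}. His main theorem gives $\Pclass\ne\NP$ whenever a finite signature contains operations satisfying
\begin{equation}
 L(x*y)=x,\qquad R(x*y)=y.
 \label{eq:pairing}
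\end{equation}
He extends it to injective binary primitives and to definable injections $S^2\to S$ \cite[Theorems~3.6 and~4.2, Corollary~4.11]{Prunescu2026}. He also gives structures with $\Pclass=\NP$ whose binary operations depend on both arguments. Each of those operations has an infinite fibre.

These results concern uniform deterministic polynomial time, and they leave room between the negative theorem and the positive examples.

\begin{question}
\label{question}
Over a structure with pairing, can the polynomial hierarchy collapse at some higher level? Can satisfiability be decided in subexponential time, perhaps nonuniformly or only at infinitely many sizes? Does $\Pclass\ne\NP$ persist when the binary operation merely has fibres of bounded size?
\end{question}

All three answers are negative. The hierarchy is strict at every level (Theorem~\ref{thm:hierarchy}). Passing from existential to universal formulas requires an exponential increase at every large size (Theorem~\ref{thm:first}). Consequently, for each $j$, some $\NP$ language cannot be decided in time $2^{n^j}$, even co-nondeterministically and with advice. Under \eqref{eq:pairing} the same holds at all levels (Theorem~\ref{thm:main}). Converting $\Sigma_{k+m}$ formulas into $\Pi_k$ formulas then costs a tower of $m+1$ exponentials (Corollary~\ref{cor:tower}). Proposition~\ref{prop:upper} gives matching upper bounds over Malcev's algebra. Section~\ref{subsec:binary} treats binary nondeterminism, which is left aside in \cite[Remark~3.8]{Prunescu2026}.

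We take from \cite{Prunescu2026} the device of storing an exponentially long array in one element and checking it at a short address. We apply it to formulas, whose syntax is stored in parameters. This gives a $\Sigma_{k+1}$ relation $E_d$ of size $O(d)$ that is universal for the $\Sigma_k$ formulas of size below $2^d$. The new step is Lemma~\ref{lem:absorption}. Suppose that, for a single $d$, the relation $E_d$ has a $\Sigma_k$ definition slightly shorter than $2^d$. Then a formula can be enlarged a little and shortened again, indefinitely. One definable relation becomes universal for all $\Sigma_k$ formulas, and some fixed $\Sigma_k$ formula has no $\Pi_k$ equivalent of any size.

The final diagonalization is Kleene's \cite{Kleene}. The repeated use of a small saving is familiar from the nondeterministic time hierarchy \cite{SFM}, and Williams \cite{Williams} combined that hierarchy with savings over exhaustive search. Theories of pairing functions are known to have nonelementary decision problems \cite{FR,Vorobyov}. Those lower bounds concern Turing machines and sentences of unbounded alternation, whereas ours concern definitions with a fixed number of blocks and arbitrary additional primitives.

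For the third question we construct a structure with $\Pclass=\NP$ in which $L(x*y)=x$ and the product $x*y$ determines $y$ up to exactly two possibilities (Theorem~\ref{thm:cover}). Padded truth predicates come from \cite{Poizat2000,Hemmerling,Gassner}, and the use of local information about the input comes from \cite{PrunescuJSL}. We hide each truth value in a twist of a double cover, in the spirit of \cite{CFI}.

\section{Computation and definability over a structure}

Throughout, $\Sstr$ has universe $S$, a finite signature, equality, and two distinct elements $0,1$ given by ground terms. Formulas may contain arbitrary parameters from $S$ unless the contrary is stated, and \emph{definable} is understood accordingly.

\subsection{Splittings and examples}

\begin{definition}[Splittings]
A \emph{splitting} consists of an integer $r\geq1$ and total maps $L,R:U\to U$, where $U=S^r$, such that $u\mapsto(L(u),R(u))$ maps $U$ onto $U^2$. It is \emph{definable} if the graphs of $L$ and $R$ are definable. It is \emph{existential} if they have existential definitions.
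\end{definition}

A definable surjection from a subset of $S^r$ onto $S^{r+1}$ yields a definable splitting. Indeed, extend it to $S^r$ by a constant value, and apply it $r$ times, always to the first $r$ coordinates. The result maps $S^r$ onto $S^{2r}$. In particular, a definable injection $S^{r+1}\to S^r$ suffices. Besides all the structures covered by the negative results of \cite{Prunescu2026}, this includes every imperfect field: in characteristic $p$, the map $(x,y)\mapsto x^p+ty^p$ is injective when $t$ is not a $p$th power.

The identities \eqref{eq:pairing} give an existential splitting with $r=1$. So do the Cantor projections in $(\mathbb N;+,\cdot,0,1)$. Both kinds of splitting persist in finite expansions.

Let $T$ be Malcev's algebra on two generators $\ga,\gb$, that is, the set of formal terms built from them by $*$. Put $0=\ga$ and $1=\gb$, and let $L,R$ satisfy \eqref{eq:pairing} and fix the generators. We write $\M^+=(T;*,L,R,0,1)$. This splitting is already existential in $(T;*,0,1)$. Finite sequences of trees are coded injectively by
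\[
 \langle x_1,\ldots,x_n\rangle=x_1*(x_2*(\cdots*(x_n*\ga)\cdots)).
\]
Binary words are regarded as sequences of generators.

\subsection{Formula size}

The \emph{size} $|\varphi|$ of a formula is its number of symbol occurrences, ignoring punctuation. A variable or parameter counts as one symbol, and the connectives are $\neg,\land,\lor$. For $k\geq1$, a $\Sigma_k$ formula is a prenex formula with $k$ alternating, possibly empty, quantifier blocks, the first existential. The $\Pi_k$ formulas are dual. We write $\Sigma_k[n]$ and $\Pi_k[n]$ for the classes of relations defined by such formulas of size at most $n$.

A \emph{section} of a relation is obtained by fixing some arguments. Taking sections does not increase size, and complementation adds at most one symbol. Conjunctions and disjunctions of $\Sigma_k$ formulas have $\Sigma_k$ prenex forms of linear size, and likewise for $\Pi_k$.

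We say that $\Sstr$ has \emph{alternation bound $k$} if every definable relation is $\Sigma_k$-definable.

\begin{lemma}
\label{lem:unbounded}
If $\Sstr$ does not have alternation bound $k$, then some $\Sigma_k$ formula has no $\Pi_k$ equivalent.
\end{lemma}
\begin{proof}
Otherwise the $\Sigma_k$-definable relations are closed under complement. They are also closed under intersection and projection, so they include all definable relations.
\end{proof}

\subsection{Machines and advice}

We use the unit-cost multitape machines of \cite[Section~2]{Prunescu2026}. The classes $\Sigma_k^{\Pclass}(\Sstr)$ and $\Pi_k^{\Pclass}(\Sstr)$ are defined by $k$ alternating blocks of polynomially many elements, followed by a deterministic polynomial-time test. Their first levels are $\NP(\Sstr)$ and $\coNP(\Sstr)$. Restricting the witnesses of $\NP(\Sstr)$ to binary words gives $\NBP(\Sstr)$.

A \emph{$\Pi_k$ procedure with advice and time $t(n)$} has $k$ alternating blocks, the first universal, followed by a fixed deterministic machine. That machine also reads a tuple of elements depending only on the input length $n$. The lengths of the blocks and of the advice, and the number of steps, are at most $t(n)$. For polynomial $t$ we obtain the class $\Pi_k^{\Pclass}(\Sstr)\adv$. Such advice subsumes both program constants and nonuniform circuit descriptions.

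An instance of $\SAT(\Sstr)$ is the binary code of a parameter-free existential formula, together with values for its free variables. It is accepted if the formula holds. We use two facts from the Cook--Levin construction over a structure \cite[Proposition~2.7 and its proof]{Prunescu2026}. First, $\SAT(\Sstr)$ is $\NP(\Sstr)$-complete. Second, for a fixed deterministic machine, the length-$n$ inputs accepted within $t$ steps form a relation in $\Sigma_1[(n+t)^{O(1)}]$, and so do the remaining length-$n$ inputs.

\begin{lemma}[From machines to formulas]
\label{lem:tableau}
The length-$n$ inputs accepted by a $\Pi_k$ procedure with advice and time $t(n)$ form a relation in $\Pi_k[(n+t(n))^{O(1)}]$.
\end{lemma}
\begin{proof}
By the second fact, the deterministic test has both an existential and a universal definition of this size. Choose the one matching the last block, and substitute the advice as parameters.
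\end{proof}

\section{Splittings, constraint systems, and the relation \texorpdfstring{$\Ok_d$}{Ok}}
\label{sec:main}

In this section $\Sstr$ has an existential splitting $L,R$ on $U=S^r$. Then $S$ is infinite, and we fix distinct elements $\tau_1,\tau_2,\ldots$ to use as tags. We also fix $k\geq1$ and an arity $\ell\geq1$. Implied constants may depend on these data, but not on $d\geq1$. A variable ranging over $U$ abbreviates $r$ variables, and $u^\circ$ denotes the first coordinate of $u\in U$.

\subsection{Arrays and addresses}

For $X\in U$ and a binary word $\varepsilon$, define
\[
 X[\varnothing]=X,\qquad X[\varepsilon0]=L(X[\varepsilon]),\qquad
 X[\varepsilon1]=R(X[\varepsilon]).
\]
The following is a definability version of \cite[Lemma~3.1]{Prunescu2026}.

\begin{lemma}[Access to an array]
\label{lem:array}
The map $X\mapsto(X[\varepsilon])_{\varepsilon\in\bits^d}$ takes $U$ onto $U^{2^d}$. There is a surjection $\ad_d:U\to\bits^d$ such that the total function $(X,p)\mapsto X[\ad_d(p)]$ has its graph in $\Sigma_1[O(d)]$.
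\end{lemma}
\begin{proof}
We have $X[0\varepsilon]=L(X)[\varepsilon]$ and $X[1\varepsilon]=R(X)[\varepsilon]$. The values $L(X)$ and $R(X)$ can be prescribed independently, so the first assertion follows by induction.

Let the $i$th bit of $\ad_d(p)$ be $0$ exactly when $p[1^{i-1}0]^\circ=0$. The same independence shows that $\ad_d$ is onto. Put $X_0=X$, $p_0=p$ and $p_{i+1}=R(p_i)$. Let $X_{i+1}$ be $L(X_i)$ if $L(p_i)^\circ=0$, and $R(X_i)$ otherwise. Then $X_d=X[\ad_d(p)]$. Each step has an existential description of constant size. Quantify the intermediate values existentially.
\end{proof}

\subsection{Constraint systems}

Choose $h\geq4$ exceeding every arity of the signature by at least two. List the following quantifier-free formulas in $v_2,\ldots,v_h$ as $\alpha_1,\ldots,\alpha_e$:
\begin{itemize}
\item $v_2=v_3$;
\item $v_2=f(v_3,\ldots)$, for each function or constant symbol $f$;
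\item $(v_2=1\land\beta)\lor(v_2=0\land\neg\beta)$, where $\beta$ is $P(v_3,\ldots)$ for a relation symbol $P$, or one of
\[
 v_3=v_4,\qquad v_3\ne1,\qquad v_3=1\land v_4=1,\qquad v_3=1\lor v_4=1.
\]
\end{itemize}
Combine them into the single formula
\[
 \alpha(v_1,\ldots,v_h)=\bigvee_{i=1}^e(v_1=\tau_i\land\alpha_i).
\]

\begin{definition}
Let $z$ range over $S^\ell$ and $\bar X=(X_1,\ldots,X_k)$ over $U^k$. A \emph{system} in $(z,\bar X)$ is a finite conjunction of conditions $\alpha(b_1,\ldots,b_h)$. Each argument $b_i$ must be a parameter, a coordinate of $z$, or an expression $X_j[\varepsilon]^\circ$. The system has \emph{depth $d$} if it has $2^d$ conjuncts and all its words $\varepsilon$ have length $d$.
\end{definition}

For any relation $M$ with $\bar X$ among its arguments, put
\[
 \Q M=
 \begin{cases}
 \exists X_1\forall X_2\cdots\exists X_k\;M,&k\text{ odd},\\
 \exists X_1\forall X_2\cdots\forall X_k\;\neg M,&k\text{ even}.
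 \end{cases}
\]

\begin{lemma}[Normal form]
\label{lem:normal}
Every subset of $S^\ell$ in $\Sigma_k[2^d-1]$ equals $\Q M$ for a system $M$ of depth $d$.
\end{lemma}
\begin{proof}
Take a defining formula with distinct bound variables and matrix $\theta$. Introduce a new variable for each occurrence in $\theta$ of a signature symbol, equality sign or connective. One instance of $\alpha$ forces this variable to equal the value of the corresponding subterm, or the truth value of the corresponding subformula. One more instance requires the value of $\theta$ to be $1$ if $k$ is odd, and $0$ if $k$ is even.

Let $M_0$ be the conjunction of these instances, and $\bar w$ the new variables. Then $\theta$ is equivalent to $\exists\bar w\,M_0$ for odd $k$, and to $\forall\bar w\,\neg M_0$ for even $k$. Add $\bar w$ to the last block. There are at most $2^d$ conjuncts and fewer than $2^d$ bound variables. Repeat a conjunct to obtain exactly $2^d$.

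Give the variables of block $j$ distinct addresses $\varepsilon\in\bits^d$, and replace them by $X_j[\varepsilon]^\circ$. By Lemma~\ref{lem:array}, these values run through all assignments to the block as $X_j$ runs through $U$.
\end{proof}

\subsection{Checking exponentially many constraints}

For $c=(c_1,\ldots,c_h,c'_1,\ldots,c'_h)\in U^{2h}$ and $\varepsilon\in\bits^d$, define $b_i(\varepsilon)$ by the first applicable case of
\[
 b_i(\varepsilon)=
 \begin{cases}
 X_j[\ad_d(c'_i[\varepsilon])]^\circ,&c_i[\varepsilon]^\circ=\tau_j\quad(1\leq j\leq k),\\
 z_j,&c_i[\varepsilon]^\circ=\tau_{k+j}\quad(1\leq j\leq\ell),\\
 c'_i[\varepsilon]^\circ,&\text{otherwise}.
 \end{cases}
\]
Set
\[
 \Ok_d(c,z,\bar X)\ \Longleftrightarrow\
 \forall\varepsilon\in\bits^d\;\alpha(b_1(\varepsilon),\ldots,b_h(\varepsilon)),
 \qquad E_d=\Q\Ok_d.
\]
Let $H_d$ be the negation of the part of $\Q\Ok_d$ that follows $\exists X_1$. Thus
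\begin{equation}
 E_d(c,z)\ \Longleftrightarrow\ \exists X_1\;\neg H_d(c,z,X_1).
 \label{eq:EH}
\end{equation}

\begin{lemma}[A short universal relation]
\label{lem:universal}
We have
\[
 \Ok_d\in\Pi_1[O(d)],\qquad H_d\in\Sigma_k[O(d)],\qquad E_d\in\Sigma_{k+1}[O(d)].
\]
The defining formulas use a fixed finite list of parameters and can be written in time polynomial in $d$. Every subset of $S^\ell$ in $\Sigma_k[2^d-1]$ is a section $\{z:E_d(c,z)\}$.
\end{lemma}
\begin{proof}
Replace $\varepsilon$ by $\ad_d(p)$, with $p\in U$. The tuple $\bar b$ is then a total function of $(p,c,z,\bar X)$, obtained by a bounded number of array accesses and case distinctions. Its graph has an existential definition $\Gamma_d$ of size $O(d)$. Hence $\Ok_d$ is defined by
\[
 \forall p\,\forall\bar v\;\bigl(\neg\Gamma_d(p,c,z,\bar X,\bar v)\lor\alpha(\bar v)\bigr),
\]
whose prenex form is universal. For either parity of $k$, this contributes one block after the $k$ blocks of $\Q$. The size bounds follow, and the construction is explicit.

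Given a system of depth $d$, index its conjuncts by $\bits^d$. By Lemma~\ref{lem:array}, we may choose $c$ so that $c_i[\varepsilon]$ records the kind of the $i$th argument of conjunct $\varepsilon$, and $c'_i[\varepsilon]$ records its address or parameter value. Then $\Ok_d(c,z,\bar X)$ is equivalent to the system. Apply Lemma~\ref{lem:normal}.
\end{proof}

\subsection{The obstruction}

\begin{lemma}[A saving at one size]
\label{lem:absorption}
Take $\ell=(3h+k)r$. There is a constant $K_0$ with the following property. If $E_d\in\Sigma_k[2^d-K_0]$ for some $d$, then $\Sstr$ does not have alternation bound $k$.
\end{lemma}
\begin{proof}
Write the points of $S^\ell$ as $(w,\bar X,y_1,\ldots,y_h)$, with $w\in U^{2h}$, $\bar X\in U^k$ and $y_i\in U$. Consider three operations on relations in these variables:
\begin{enumerate}
\item conjunction with $\alpha(y_1^\circ,\ldots,y_h^\circ)$;
\item substitution of $L(y_i)$ or $R(y_i)$ for $y_i$;
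\item substitution for $y_i$ of an $r$-tuple made of parameters and coordinates of $w,\bar X$.
\end{enumerate}
Each preserves $\Sigma_k$-definability and adds a bounded number of symbols. For the second operation, use
\[
 \exists y'\,\bigl(y'=L(y_i)\land A(\ldots,y',\ldots)\bigr)
\]
with the existential definition of the graph, and similarly for $R$. Choose $K_0\geq4$ larger than all these increments. It does not depend on $d$.

Suppose that $E_d\in\Sigma_k[2^d-K_0]$. Let $\mathcal C$ be the class of subsets of $S^\ell$ in $\Sigma_k[2^d-1]$. By Lemma~\ref{lem:universal}, every member of $\mathcal C$ is a section of $E_d$, and therefore lies in $\Sigma_k[2^d-K_0]$. Consequently $\mathcal C$ is closed under the three operations. It contains $S^\ell$, which has a definition of size $3$, since $2^d>K_0$.

We claim that $\mathcal C$ contains every system in $(w,\bar X)$, with no restriction on the number of conjuncts or the lengths of the addresses. Here a system is viewed as a relation independent of $\bar y$. The empty conjunction is $S^\ell$. Suppose that a system $M$ belongs to $\mathcal C$, and consider a further conjunct $\alpha(b_1,\ldots,b_h)$. First apply operation~1. If $b_i=X_j[\varepsilon]^\circ$, apply operation~2 once for each letter of $\varepsilon$, from last to first. This turns $y_i^\circ$ into $y_i[\varepsilon]^\circ$, and operation~3 then replaces $y_i$ by $X_j$. If $b_i$ is a parameter or a coordinate of $w$, operation~3 alone suffices. These substitutions do not affect $M$, so $M\land\alpha(b_1,\ldots,b_h)$ belongs to $\mathcal C$. The claim follows by induction.

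Every system $M(w,\bar X)$ is thus equivalent to $E_d(c,(w,\bar X,\bar0))$ for some $c\in U^{2h}$, with the same $d$. Define
\[
 F(c,w)\ \Longleftrightarrow\ \Q\,E_d(c,(w,\bar X,\bar0)).
\]
Apply Lemma~\ref{lem:normal} in arity $2hr$ and at arbitrary depth. It shows that every $\Sigma_k$-definable subset of $U^{2h}$ has the form $\{w:F(c,w)\}$. The definable set $\{w:\neg F(w,w)\}$ differs from that section at $w=c$. It is therefore not $\Sigma_k$-definable.
\end{proof}

\begin{theorem}[Exponential gap at every level]
\label{thm:main}
Let $\Sstr$ have an existential splitting, and let $k\geq1$. There are a constant $K$ and $\Sigma_k$ formulas $\varphi_d$ of size $O(d)$ such that, for every $d\geq1$,
\[
 \boxed{\text{every $\Pi_k$ formula equivalent to $\varphi_d$ has size greater than }2^d-K.}
\]
The formulas $\varphi_d$ use fixed finite lists of free variables and parameters, and can be written in time polynomial in $d$. The $\Pi_k$ formula may use any parameters.
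\end{theorem}
\begin{proof}
If $\Sstr$ does not have alternation bound $k$, let every $\varphi_d$ be the formula of Lemma~\ref{lem:unbounded}. Otherwise let $\varphi_d$ define $H_d$, with $\ell=(3h+k)r$. If $H_d\in\Pi_k[s]$, then \eqref{eq:EH} gives $E_d\in\Sigma_k[s+2r+1]$. Lemma~\ref{lem:absorption} forces $s+2r+1>2^d-K_0$.
\end{proof}

Put $\exp_0(x)=x$ and $\exp_{m+1}(x)=2^{\exp_m(x)}$.

\begin{corollary}[One exponential for each block]
\label{cor:tower}
Under the same hypothesis, for all $k\geq1$ and $m\geq0$ there is $\gamma>0$ such that, for every sufficiently large $n$,
\[
 \Sigma_{k+m}[n]\not\subseteq\Pi_k[\exp_{m+1}(\gamma n)].
\]
\end{corollary}
\begin{proof}
For fixed $j$ and relations of a fixed arity, Lemma~\ref{lem:universal} gives $\Sigma_j[N]\subseteq\Sigma_{j+1}[O(\log N)]$. Apply this $m$ times to $\varphi_d$, where $d=\lceil\exp_m(\gamma n)\rceil+1$. We obtain an equivalent $\Sigma_{k+m}$ formula of size at most $C(\gamma n+1)$, with $C$ independent of $\gamma$ and $n$. Choose $\gamma<1/C$. For large $n$ this size is at most $n$, while $2^d-K\geq\exp_{m+1}(\gamma n)$.
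\end{proof}

\section{Definable pairing, binary nondeterminism, and Malcev's algebra}

\subsection{Definable splittings}

We now allow the graphs of $L$ and $R$ to have any quantifier complexity.

\begin{theorem}[Exponential gap at the first level]
\label{thm:first}
If $\Sstr$ has a definable splitting, then the conclusion of Theorem~\ref{thm:main} holds for $k=1$.
\end{theorem}
\begin{proof}
If $\Sstr$ has alternation bound $1$, the splitting is existential and Theorem~\ref{thm:main} applies. Otherwise use the formula of Lemma~\ref{lem:unbounded} for every $d$.
\end{proof}

\begin{corollary}[Time lower bounds]
\label{cor:time}
Let $\Sstr$ have a definable splitting.
\begin{enumerate}
\item Deciding $\SAT(\Sstr)$ on formulas of size at most $n$ requires time $2^{\Omega(n)}$ for all large $n$. This holds even for $\Pi_1$ procedures with advice.
\item For each $j\geq1$ there is a language in $\NP(\Sstr)$ that every $\Pi_1$ procedure with advice and time $2^{O(n^j)}$ fails to decide at all but finitely many input lengths.
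\end{enumerate}
If the splitting is existential, the second assertion holds for $\Sigma_k^{\Pclass}(\Sstr)$ and $\Pi_k$ procedures, for every $k\geq1$.
\end{corollary}
\begin{proof}
Let $\psi_d$ result from $\varphi_d$ by turning its parameters into free variables. These formulas have a fixed list of $p$ free variables. Their satisfiability instances have length polynomial in $d$. Suppose that these instances are decided in time $t$. Apply Lemma~\ref{lem:tableau} and fix the formula code and the parameters. This gives a universal equivalent of $\varphi_d$ of size $(d+t)^{O(1)}$, so $t\geq2^{\Omega(d)}$. Taking $d$ proportional to $n$ proves the first assertion.

For the second, accept an input of length $n\geq p$ when its first $p$ entries satisfy $\psi_d$, where $d=n^{j+1}$. This language is in $\Sigma_k^{\Pclass}(\Sstr)$. A procedure that is correct at length $n$ gives, by taking a section, a $\Pi_k$ equivalent of $\varphi_d$ of size $2^{O(n^j)}$. For large $n$ this is less than $2^d-K$.
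\end{proof}

\begin{theorem}[The polynomial hierarchy is infinite]
\label{thm:hierarchy}
If $\Sstr$ has a definable splitting, then for every $k\geq1$,
\[
 \boxed{\Sigma_k^{\Pclass}(\Sstr)\not\subseteq\Pi_k^{\Pclass}(\Sstr)\adv.}
\]
In particular, $\NP(\Sstr)\ne\coNP(\Sstr)$ and $\Sigma_k^{\Pclass}(\Sstr)\subsetneq\Sigma_{k+1}^{\Pclass}(\Sstr)$, with or without program constants.
\end{theorem}
\begin{proof}
Assume the inclusion. The analogue of $\SAT(\Sstr)$ for $\Sigma_k$ formulas belongs to $\Sigma_k^{\Pclass}(\Sstr)$. Lemma~\ref{lem:tableau}, followed by fixing a formula code and its parameters, therefore gives $\Sigma_k[n]\subseteq\Pi_k[n^{O(1)}]$. The dual inclusion follows by negation. In a prenex formula with more than $k$ blocks, replace the subformula comprising the last $k$ blocks by an equivalent of the dual type. This removes one block. Hence
\begin{equation}
 \Sigma_j[n]\subseteq\Sigma_k[n^{O(1)}]\qquad\text{for each fixed }j.
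 \label{eq:collapse}
\end{equation}

Expand $\Sstr$ to $\Sstr^+$ by relation symbols for the graphs of $L$ and $R$. The splitting is existential in $\Sstr^+$. Form $E_d$ there with $\ell=2hr$, and put
\[
 D_d=\{w\in U^{2h}:\neg E_d(w,w)\}.
\]
This set differs from every section $\{w:E_d(c,w)\}$. By Lemma~\ref{lem:universal}, it is not in $\Sigma_k[2^d-1]$ over $\Sstr^+$, and hence not over $\Sstr$.

On the other hand, $D_d\in\Pi_{k+1}[O(d)]$ over $\Sstr^+$. Choose $b$ so that the two graphs and their complements are $\Sigma_b$-definable in $\Sstr$. Move the negations in the matrix to the atoms and substitute these definitions. The matrix becomes a $\Sigma_b$ formula of size $O(d)$. Thus $D_d\in\Sigma_{k+b+3}[O(d)]$ over $\Sstr$. By \eqref{eq:collapse}, $D_d\in\Sigma_k[d^{O(1)}]$, which is a contradiction for large $d$.
\end{proof}

\subsection{Binary nondeterminism}
\label{subsec:binary}

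Pairing alone does not decide whether $\Pclass=\NBP$. It does so in structures with an alternation bound, for instance in model-complete structures.

\begin{proposition}[Exhaustive search]
\label{prop:binary}
Suppose that $\Sstr$ has primitives satisfying \eqref{eq:pairing} and has alternation bound $k$ for some $k$. Then $\NBP(\Sstr)\not\subseteq\coNP(\Sstr)\adv$. Moreover, some $\NBP(\Sstr)$ language with $d$ witness bits on inputs of length $d+O(1)$ requires deterministic time $\Omega(2^d)$.
\end{proposition}
\begin{proof}
Take $r=1$ and $\ell=3h+k$. An input consists of $1^d$ and values for the arguments and tags of $\Ok_d$. Accept it when $\Ok_d$ fails. Since $L$ and $R$ are primitive, a violating address $\varepsilon\in\bits^d$ can be checked in polynomial time.

If $\Ok_d\in\Sigma_1[s]$, the quantifiers of that definition merge with the last block of $\Q$, so $E_d\in\Sigma_k[s+O(1)]$. Lemma~\ref{lem:absorption} gives $s\geq2^d-O(1)$. Together with Lemma~\ref{lem:tableau}, this proves the first assertion.

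By \cite[Lemma~3.2]{Prunescu2026}, under \eqref{eq:pairing} a configuration of a fixed deterministic machine is coded by one element. The initial code is built by linearly many products, and the successor and acceptance tests take constant time. A decider running in $t$ steps, with its answers reversed, thus gives an existential definition of $\Ok_d$ of size $O(d+t)$. Hence $t=\Omega(2^d)$.
\end{proof}

The alternation bound cannot be omitted. The next proof adapts the self-encoding oracle of \cite{BGS}. A finite-signature structure with $\Pclass=\NBP\ne\NP$ was constructed earlier by Mainhardt \cite{Mainhardt}.

\begin{proposition}
There is $V\subseteq T$ such that $\Pclass(\M^+,V)=\NBP(\M^+,V)$.
\end{proposition}
\begin{proof}
Let $e$ be the binary code of a program with binary choices, $\bar x$ an input, and $t$ a time bound. Code this triple by
\[
 \langle\underbrace{\ga,\ldots,\ga}_{t},\langle e\rangle,\langle\bar x\rangle\rangle.
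\]
Put this tree in $V$ exactly when some branch of $e$ accepts $\bar x$ within $t$ steps over $(\M^+,V)$. Put no other trees in $V$. If the entries of $\bar x$ have maximum height $H$, these branches produce only trees of height at most $H+t$. The code is higher, so the definition is a recursion on height. For fixed $e$ and polynomial $t$, a deterministic machine builds the code in polynomial time and tests $V$ once.
\end{proof}

\subsection{Matching upper bounds over Malcev's algebra}

The algorithm below is a form of congruence closure, as in \cite{Oppen}, adapted to inputs of unit size.

\begin{proposition}
\label{prop:upper}
The problem $\SAT(\M^+)$ is decidable in time $2^{O(n)}$ on formulas of size $n$, apart from polynomial time for parsing. Consequently $\NP(\M^+)\subseteq\EXP(\M^+)$, and over $\M^+$,
\[
 \Sigma_{k+m}[n]\subseteq\Pi_k[\exp_{m+1}(O(n))]\qquad(k\geq1,\ m\geq0).
\]
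\end{proposition}
\begin{proof}
Introduce a variable for each subterm. Enumerate the truth assignments to the atoms that satisfy the matrix. For each argument $v$ of $L$ or $R$, also enumerate the cases $v=\ga$, $v=\gb$ and $v=v'*v''$, with new variables $v',v''$. This eliminates the projections. Each of the $2^{O(n)}$ cases is a conjunction of $O(n)$ conditions $v=v'$, $v\ne v'$ and $v=v'*v''$, in which some variables have known values.

Apply the following rules as long as possible. Identify two variables if they are equated, have the same known value, are corresponding factors of the same variable, or are products of the same ordered pair. In $v=v'*v''$, compute the factors if $v$ is known, and compute $v$ if both factors are known. Discard the case if known values conflict with an equation or an identification. Each change removes a variable or makes one known, so this takes polynomial time. Finally, discard the case if it contains $v\ne v$, or if the factor relation has a cycle.

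Discarded cases are unsatisfiable. We show that a remaining case, with $N$ variables, is satisfiable. Each variable is the left side of at most one product equation. Call it \emph{free} if it is unknown and has no such equation. Let $H$ bound the heights of the known values. Give the $i$th free variable a tree of height $H+iN$, and evaluate the products. Every other unknown variable has an unknown factor, and so receives a height $H+iN+j$ with $i\geq1$ and $1\leq j<N$.

Suppose that two distinct variables receive the same value, and choose this value of least height. By the height calculation, both are known or both are unknown products. In the first case they would have been identified. In the second, minimality shows that they have the same factors, so again they would have been identified. Thus all inequations hold.

This proves the time bound. Lemma~\ref{lem:tableau} now gives $\Sigma_1[n]\subseteq\Pi_1[2^{O(n)}]$ and its dual. Apply these inclusions $m+1$ times to the innermost block.
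\end{proof}

\section{A two-to-one binary operation and \texorpdfstring{$\Pclass=\NP$}{P = NP}}

Let $S=T\times\mathbb Z/2\mathbb Z$. For $u=(x,i)$ write $\pi(u)=x$, and call $\sh(u)=i$ the \emph{sheet} of $u$. Define
\[
 (x,i)*(y,j)=(x*y,i),\qquad L(x,i)=(L(x),i),\qquad 0=(\ga,0),\qquad1=(\gb,0).
\]
Then $L(u*v)=u$. Moreover, $u*v=u'*v'$ exactly when $u=u'$ and $\pi(v)=\pi(v')$. Every nonempty fibre of $*$ thus has two elements.

\begin{theorem}[A double cover of Malcev's algebra]
\label{thm:cover}
There is a unary predicate $V\subseteq S$ such that $\Sstr=(S;*,L,V,0,1)$ satisfies
\[
 \boxed{\Pclass(\Sstr)=\NP(\Sstr).}
\]
\end{theorem}

\subsection{Queries and local information}

Write $x\cdot y^j$ for the result of multiplying $x$ on the right by $y$, $j$ times in succession. Make $T$ into a forest by joining each product $x*y$ to $x$. Its roots are $\ga$ and $\gb$, and $L$ moves every other vertex one edge towards its root.

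A \emph{query} is a triple $q=(\psi,\bar x,\eta)$. Here $\bar x\in T^n$, the word $\eta$ is binary, and $\psi$ is a parameter-free existential formula in the signature $\{*,L,V,0,1\}$ with $n$ designated free variables. Define its \emph{weight}, \emph{code} and \emph{terminal} by
\[
 m(q)=|\psi|+n+2,\qquad
 [q]=\langle\langle w_\psi\rangle,\langle\bar x\rangle,\langle\eta\rangle\rangle,\qquad
 t_q=(\ga*[q])\cdot\ga^{m(q)},
\]
where $w_\psi$ is the binary code of $\psi$. The path from $t_q$ to $\ga$ has $m(q)+2$ vertices and passes through $\ga*[q]$. The paths of distinct queries therefore meet only at $\ga$.

For a function $\nu$ from queries to $\mathbb Z/2\mathbb Z$, put
\[
 V_\nu=\{(t_q,\nu(q)):q\text{ a query}\},\qquad \Sstr_\nu=(S;*,L,V_\nu,0,1).
\]
Extend each tuple $\bar u\in S^n$ by $u_{n+1}=0$ and $u_{n+2}=1$. Let $\eta_m^\nu(\bar u)$ list, in a fixed order, the truth values in $\Sstr_\nu$ of
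\begin{equation}
 L^i(u_g)=L^j(u_{g'}),\qquad V\bigl(L^i(u_g)\cdot0^j\bigr),
 \label{eq:local}
\end{equation}
for $0\leq i,j<m$ and $1\leq g,g'\leq n+2$.

\begin{lemma}[Changing sheets]
\label{lem:sheets}
Let $\psi$ be as above and $m=|\psi|+n+2$. Suppose that $\nu$ and $\nu'$ agree on all queries of weight less than $m$. If $\pi(\bar u)=\pi(\bar u')$ and $\eta_m^\nu(\bar u)=\eta_m^{\nu'}(\bar u')$, then
\[
 \Sstr_\nu\models\psi(\bar u)\quad\Longleftrightarrow\quad\Sstr_{\nu'}\models\psi(\bar u').
\]
\end{lemma}
\begin{proof}
By symmetry, assume the left side and fix witnesses. Let $W\subseteq T$ consist of the images under $\pi$ of $u_1,\ldots,u_{n+2}$ and of the values of all subterms of the matrix. Then $|W|\leq m$. We seek a function $\sigma:W\to\mathbb Z/2\mathbb Z$, constant on each component of the forest induced on $W$, such that
\begin{align}
 \sigma(\pi(u_g))&=\sh(u_g)+\sh(u'_g)&&(1\leq g\leq n+2),\label{eq:input}\\
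 \sigma(t_q)&=\nu(q)+\nu'(q)&&(t_q\in W).\label{eq:terminal}
\end{align}
We must check that the values prescribed within one component $C$ agree. Let $\rho$ be the vertex of $C$ nearest the root. Every vertex of $C$ is sent to $\rho$ by some $L^i$ with $i<m$.

Suppose that $\pi(u_g),\pi(u_{g'})\in C$. Choose $i,j<m$ with $L^i(\pi(u_g))=L^j(\pi(u_{g'}))=\rho$. The first test in \eqref{eq:local} says whether $\sh(u_g)=\sh(u_{g'})$. It has the same outcome for $\bar u'$. Hence all prescriptions \eqref{eq:input} in $C$ agree.

If $\rho=\ga$, their common value is $0$, because $u_{n+1}=u'_{n+1}=(\ga,0)$. For any terminal $t_q\in C$, the whole path from $t_q$ to $\ga$ lies in $C$. Thus $m(q)<m$, and \eqref{eq:terminal} also prescribes $0$.

If $\rho\ne\ga$, then $C$ contains at most one terminal, since $\rho$ lies on the path of at most one query. Such a terminal has the form $t_q=\rho\cdot\ga^j$ with $j<m$. If $\pi(u_g)\in C$, choose $i<m$ with $L^i(\pi(u_g))=\rho$. Then
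\[
 L^i(u_g)\cdot0^j=(t_q,\sh(u_g)).
\]
The second test in \eqref{eq:local} therefore says whether $\sh(u_g)=\nu(q)$. Equality of the outcomes gives $\sh(u_g)+\nu(q)=\sh(u'_g)+\nu'(q)$, so \eqref{eq:input} and \eqref{eq:terminal} agree.

Thus $\sigma$ exists; give it the value $0$ on components without a prescription. Define a permutation of $\pi^{-1}(W)$ by $f(x,i)=(x,i+\sigma(x))$. By \eqref{eq:input}, it fixes $0,1$ and sends $\bar u$ to $\bar u'$. It respects every application of $*$ or $L$ in the matrix: the result has the sheet of the first argument, and their images under $\pi$ are equal or adjacent vertices of $W$. It preserves equality and inequality because it is injective. By \eqref{eq:terminal}, $u\in V_\nu$ exactly when $f(u)\in V_{\nu'}$. The images of the witnesses occurring in the matrix therefore witness $\psi(\bar u')$ in $\Sstr_{\nu'}$.
\end{proof}

\subsection{The truth predicate}

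\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Define $\nu$ by recursion on weight. Let $q=(\psi,\bar x,\eta)$ have weight $m$. Put $\nu(q)=0$ if there are a function $\nu'$, agreeing with $\nu$ on weights below $m$, and a tuple $\bar u'$ such that
\[
 \pi(\bar u')=\bar x,\qquad\eta_m^{\nu'}(\bar u')=\eta,\qquad\Sstr_{\nu'}\models\psi(\bar u').
\]
Otherwise put $\nu(q)=1$. This refers only to values of $\nu$ already defined. Let $V=V_\nu$ and $\Sstr=\Sstr_\nu$.

Given an instance $(\psi,\bar u)$ of $\SAT(\Sstr)$ with $\bar u\in S^n$, set
\[
 m=|\psi|+n+2,\qquad q=(\psi,\pi(\bar u),\eta_m^\nu(\bar u)).
\]
If $\Sstr\models\psi(\bar u)$, the choice $\nu'=\nu$, $\bar u'=\bar u$ shows that $\nu(q)=0$. Conversely, $\nu(q)=0$ implies $\Sstr\models\psi(\bar u)$ by Lemma~\ref{lem:sheets}.

A machine over $\Sstr$ computes $\eta_m^\nu(\bar u)$ by $O(m^4)$ tests on terms of size $O(m)$. Since $\pi$ respects $*$, it can then build from $\bar u,0,1$ an element $\zeta$ with $\pi(\zeta)=[q]$, in polynomial time. Whatever the sheet of $\zeta$, we have $(0*\zeta)\cdot0^m=(t_q,0)$. Hence
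\[
 \Sstr\models\psi(\bar u)\quad\Longleftrightarrow\quad V\bigl((0*\zeta)\cdot0^m\bigr).
\]
Thus $\SAT(\Sstr)\in\Pclass(\Sstr)$, and completeness gives $\Pclass(\Sstr)=\NP(\Sstr)$.
\end{proof}

\section{Concluding observations}

Theorems~\ref{thm:hierarchy} and~\ref{thm:cover} determine the threshold in terms of fibre size. An injective binary operation makes the polynomial hierarchy infinite in every finite expansion. A two-to-one operation is compatible with its collapse to $\Pclass$, even when one identity of \eqref{eq:pairing} is retained. In the double cover, a product of many elements remembers all their trees but only the sheet of the leftmost factor. The arrays of Section~\ref{sec:main} are therefore unavailable.

By Proposition~\ref{prop:upper}, the general lower bounds on formula size and on satisfiability can be improved at most in the constant of the innermost exponent. Under \eqref{eq:pairing}, and more generally for existential splittings, they hold at all levels. For a splitting that is only definable, we have proved the exponential gap at the first level and excluded polynomial conversions at all levels. We do not know whether the gap must then be exponential at the levels $k\geq2$.

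\end{document}
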